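\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gx}{\mathbf{x}}
\newcommand{\gy}{\mathbf{y}}
\newcommand{\gz}{\mathbf{z}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\gpi}{\boldsymbol{\pi}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\hb}{\overline{h}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Minimax estimation of a determinantal process]{Minimax Bayes-like estimation of a determinantal process on the torus and of its kernel}
\author{Claude}
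\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of a translation-invariant determinantal process on $\T^d$ from $n$ independent copies. For a kernel $K$ which is $\alpha$-H\"older at the origin, Baraud (2026) obtained the rate $(\log n/n)^{\alpha/(\alpha+d)}$ for the squared Hellinger loss and for the squared $\L_2$-loss on $K^2$, and also on $K$ when $K$ is positive. We improve each of these bounds by a power of $n$ and prove matching lower bounds. The minimax rate is $n^{-(\alpha+d)/(\alpha+2d)}$ for the distribution and $n^{-(2\alpha+d)/(2\alpha+2d)}$ for $K^2$. The kernel itself is always identifiable, and positivity is not needed to estimate it. Its minimax rate is that of $K^2$ when the mean number of points is bounded away from zero, and $(\log\log n/\log n)^{2\alpha+1}$ without this restriction. All these rates are attained adaptively by robust $T$-Bayes estimators built from a single prior.
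\end{abstract}
\maketitle

\section{Introduction}

We are given $n$ independent random finite subsets $X_1,\dots,X_n$ of the torus $\T^d=\mathbb R^d/\Z^d$. Their distributions are equal, or close, to that of a translation-invariant determinantal process with an unknown kernel. We want to know how accurately this distribution and this kernel can be estimated.

\subsection{Determinantal processes on the torus}
Let $\mu$ be the Haar probability on $\T^d$ and $e_k(x)=\exp(2i\pi\langle k,x\rangle)$. Our kernels form the set $\cK$ of the functions
\[
K=\sum_{k\in\Z^d}K_ke_k\quad\text{with}\quad K_k=K_{-k}\in[0,1]\quad\text{and}\quad K(0)=\sum_kK_k<+\infty.
\]
Let $\X$ be the set of finite subsets of $\T^d$. It carries the measure $\gmu$ whose restriction to the sets of cardinality $j\ge0$ is the image of $\mu^{\otimes j}/j!$.

The determinantal distribution $P_K$ can be described as follows (Hough {\em et al.}, 2006). Draw independent Bernoulli variables $\epsilon_k$, $k\in\Z^d$, with means $K_k$ and set $J=\{k,\ \epsilon_k=1\}$. Given $J$, draw $X$ with density
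\[
f_J(\gx)=\left|\det(e_k(x))_{k\in J,\,x\in\gx}\right|^2\1_{|\gx|=|J|}
\]
with respect to $\gmu$. Then $X$ has density $p_K=\E[f_J]$ and correlation function $\rho_K(\gx)=\det(K(x-y))_{x,y\in\gx}$. Its cardinality has mean $K(0)$ and variance at most $K(0)$.

\subsection{Our estimation strategy and contributions}
Let $w(z)=\sup_{|x|_\infty\le z}(K(0)-K(x))$ and
\[
B_n=\inf_{D\ge1}\left[w\left(\frac1{\pi D}\right)+\frac{(1+2D)^d\log n}{n}\right].
\]
Baraud (2026, Proposition 9 and Theorem 2) constructed an estimator $\widehat K$ for which $h^2(P_K,P_{\widehat K})$ and $\|K^2-\widehat K^2\|_2^2$ are at most of order $B_n$. Here $h$ is the Hellinger distance. When $\min K>0$, he deduced the same bound for estimating $K$.

We replace $B_n$ by quantities which are never of a larger order, and we show that they yield the minimax rates. On the H\"older class defined by $w(z)\le Rz^\alpha$, with $0<\alpha\le2$, the comparison is as follows, for any fixed $a\in(0,1)$.
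\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
Loss & Restriction & Baraud (2026) & Minimax rate\\ \hline
$h^2(P_K,P_{\widehat K})$ & none & $(\log n/n)^{\alpha/(\alpha+d)}$ & $n^{-(\alpha+d)/(\alpha+2d)}$\\
$\|K^2-\widehat K^2\|_2^2$ & none & $(\log n/n)^{\alpha/(\alpha+d)}$ & $n^{-(2\alpha+d)/(2\alpha+2d)}$\\
$\|K-\widehat K\|_2^2$ & $\min K\ge a$ & $(\log n/n)^{\alpha/(\alpha+d)}$ & $n^{-(2\alpha+d)/(2\alpha+2d)}$\\
$\|K-\widehat K\|_2^2$ & $K(0)\ge a$ & no bound & $n^{-(2\alpha+d)/(2\alpha+2d)}$\\
$\|K-\widehat K\|_2^2$ & none & no bound & $(\log\log n/\log n)^{2\alpha+1}$
\end{tabular}
\end{center}
This is the content of Theorem~\ref{thm-minimax}, which also covers every $\alpha>2$ once smoothness is measured on the Fourier coefficients. For $\alpha=1$ and $d=2$, the rate $(\log n/n)^{1/3}$ becomes $n^{-3/5}$ for the distribution and $n^{-2/3}$ for $K^2$. Both polynomial exponents exceed $1/2$, whatever $\alpha$ and $d$.

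Two facts explain these results. The first is that small Fourier coefficients should be rounded at random rather than discarded. Rounding them to multiples of $1/m$ costs $O(1/m)$ in squared Hellinger distance, however many they are, and leaves only about $mK(0)$ nonzero ones on average. The second is that the distribution determines, in a Lipschitz way, the products of the values of $K$ along cycles. This gives access to the sign of $K$. The cycles may have to be long when $K(0)$ is small, which accounts for the last line of the table.

We use two estimators with the same prior, one for the distribution and one for the kernel. Neither depends on $\alpha$, $R$ or $a$. We do not optimise the constants, and in the bounds for the kernel they grow faster with $K(0)$ than the polynomial factor in Baraud (2026). His results on projection processes and finite spaces are not considered here.

\subsection{The literature}
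Hellinger risk bounds for determinantal processes go back to Baraud (2013). The $T$-Bayes method is due to Baraud (2024) and Baraud and Romon (2026). Its application in Baraud (2026) gives the only earlier rates for the present problem that we know of. Fanuel and Bardenet (2021) study nonparametric likelihood methods for continuous determinantal processes. From one stationary process in a growing window, Biscio and Lavancier (2017) estimate parametric kernels, and Mastrilli (2025) finds the minimax rate for the structure factor of general point processes.

Stevens (2021) proved that symmetric kernels with the same correlation functions are conjugate by signs. On finite sets, cycles are used to recover these signs by Rising {\em et al.}\ (2015), Urschel {\em et al.}\ (2017) and Brunel and Urschel (2024). The guarantees under noise in the last two papers require the nonzero entries to be bounded away from zero. This fails for a continuous kernel that changes sign, and our Lemma~\ref{lem-cycle} does without it.

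We borrow several classical ideas. Random rounding is a form of Maurey's empirical method (Pisier, 1981; Barron, 1993), and the exponent that we find for $K^2$ is the one suggested by the theory of $\ell_1$-balls (Donoho and Johnstone, 1994). Our prior codes dyadic blocks in the spirit of Birg\'e and Massart (2000). Mixing the data with a reference distribution in order to handle an $\L_2$-loss comes from Yang and Barron (1999); see also Birg\'e (2014). Our treatment of the sign near the origin is akin to the linearity test of Blum {\em et al.}\ (1993).

\subsection{Organisation of the paper and notation}
Section~\ref{sect-strat} introduces the prior. Sections~\ref{sect-dist} and~\ref{sect-kernel} give risk bounds for the distribution and for the kernel. The minimax rates are in Section~\ref{sect-minimax} and the proofs in Section~\ref{sect-proofs}.

We write $h^2(P,P')=\frac12\int(\sqrt{dP}-\sqrt{dP'})^2$ and recall that the total variation distance lies between $h^2$ and $\sqrt2\,h$. The set $\F$ consists of $0$ and of the $k\in\Z^d$ whose first nonzero coordinate is positive, so that a kernel is determined by $(K_k)_{k\in\F}$. For two kernels, we set
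\[
\Delta^2(K,L)=\|K-L\|_2^2+(K(0)-L(0))^2 .
\]
The letter $C$ stands for constants that may change from one occurrence to the next.

\section{Our estimation strategy and its performance}\label{sect-strat}

\subsection{The $T$-Bayes estimator}
Consider densities $(g_\theta)_{\theta\in\Theta}$ on $(\X,\gmu)$ indexed by a countable set, and a prior $\gpi$ on $\Theta$. With the convention $0/0=0$, let
\[
\mathbf T(\theta,\theta')=\sum_{i=1}^n\frac{\sqrt{g_{\theta'}(X_i)}-\sqrt{g_\theta(X_i)}}{\sqrt{g_{\theta'}(X_i)}+\sqrt{g_\theta(X_i)}} .
\]
Let $\mathbf T(\theta)$ be the average of $\mathbf T(\theta,\theta')$ over $\theta'$ with weights proportional to $\gpi(\theta')\exp[0.11\,\mathbf T(\theta,\theta')]$. The $T$-Bayes estimator $\widehat\theta$ is drawn with probabilities proportional to $\gpi(\theta)\exp[-0.11\times0.91\,\mathbf T(\theta)]$.

The following result is due to Baraud (2024). In this form it follows from Theorem~1 and Proposition~1(i) of Baraud (2026).

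\begin{thm}\label{thm-TB}
Let $X_1,\dots,X_n$ be independent and let $P^\star$ be the average of their distributions. There is a universal constant $C$ such that for all $\xi>0$, with probability at least $1-2e^{-\xi}$,
\[
h^2(P^\star,g_{\widehat\theta}\cdot\gmu)\le C\inf_{\theta\in\Theta}\left[h^2(P^\star,g_\theta\cdot\gmu)+\frac{\log(1/\gpi(\theta))+1+\xi}{n}\right].
\]
\end{thm}

\subsection{A prior on $\cK$}
We split $\F$ into the blocks $I_0=\{0\}$ and $I_j=\{k\in\F,\ 2^{j-1}\le|k|_\infty<2^j\}$ for $j\ge1$. Their cardinalities $N_j$ satisfy $2^{j-1}\le N_j\le2^{(j+1)d}$. For $K\in\cK$ and an integer $m\ge1$, set
\[
A_j(K)=\sum_{k\in I_j}K_k,\qquad \Phi_m(K)=\sum_{j\ge0}H\big(mA_j(K),N_j\big),
\]
where $H(s,t)=s\log(1+t/s)+t\log(1+s/t)$ and $H(0,t)=0$. The function $H$ is concave, homogeneous of degree one and nondecreasing in each variable. It satisfies
\begin{equation}\label{eq-H}
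s\wedge t\le H(s,t)\le(s\wedge t)\big(2+|\log(s/t)|\big),
\end{equation}
and $\log\binom{s+t}{t}\le H(s,t)$ for integers $s,t$.

Let $\Theta$ be the countable set of pairs $(m,L)$ such that $m\ge1$, $L\in\cK$ and all the $mL_k$ are integers. Our prior is
\[
\gpi(m,L)\ \propto\ \frac1{m^2}\prod_{j\ge0}\binom{mA_j(L)+N_j}{N_j}^{-3}.
\]
At most $\binom{s+N}{N}$ vectors of $N$ nonnegative integers have sum $s$, and $\binom{s+N}{N}\ge sN$. The normalising constant is thus at most $(\pi^2/6)\prod_j(1+\pi^2/(6N_j^2))$. Hence, for a universal $C$,
\begin{equation}\label{eq-prior}
\log(1/\gpi(m,L))\le C+2\log m+3\Phi_m(L).
\end{equation}

\section{Estimating the distribution}\label{sect-dist}

\subsection{The Hellinger distance and random rounding}
The next inequality drives both the upper and the lower bound for the Hellinger loss. Its right-hand side does not involve the number of terms in the sum.

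\begin{prop}\label{prop-lower}
Let $K\in\cK$ and $\tau\in(0,1]$. For $k\in\F$ with $K_k\ge\tau$, let $K^{(k)}$ be the kernel obtained by subtracting $\tau$ from $K_k=K_{-k}$. Then
\[
\sum_{k\in\F,\ K_k\ge\tau}h^2(P_K,P_{K^{(k)}})\le23\,(1+K(0))^2\,\tau .
\]
\end{prop}

The {\em random rounding of $K$ at level $m$} is the kernel $K^\circ$ whose coefficients $(K_k^\circ)_{k\in\F}$ are independent, with $mK_k^\circ\in\{\lfloor mK_k\rfloor,\lceil mK_k\rceil\}$ and $\E[K^\circ_k]=K_k$. Since $\E[K^\circ(0)]=K(0)<+\infty$, the pair $(m,K^\circ)$ belongs to $\Theta$ almost surely.

\begin{prop}\label{prop-round}
For all $K\in\cK$ and $m\ge1$, we have $\E[\Phi_m(K^\circ)]\le\Phi_m(K)$ and, for a universal $C$,
\[
\E\left[h^2(P_K,P_{K^\circ})\right]\le\frac{C(1+K(0))^2}{m},\qquad \E\left[\Delta^2(K,K^\circ)\right]\le\frac{6\,\Phi_m(K)}{m^2}.
\]
\end{prop}

\subsection{A risk bound}
Let $(\widehat m,\widehat K)$ be the $T$-Bayes estimator for the prior $\gpi$ and the densities $g_{(m,L)}=p_L$. In Theorem~\ref{thm-TB}, we bound the infimum by the expectation at $\theta=(m,K^\circ)$. The triangle inequality, \eqref{eq-prior} and Proposition~\ref{prop-round} then give the following result.

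\begin{thm}\label{thm-dist}
Under the assumptions of Theorem~\ref{thm-TB}, there is a universal $C$ such that for all $\xi>0$, with probability at least $1-2e^{-\xi}$,
\[
h^2(P^\star,P_{\widehat K})\le C\inf_{K\in\cK,\,m\ge1}\left[h^2(P^\star,P_K)+\frac{(1+K(0))^2}{m}+\frac{\Phi_m(K)+\log m+1+\xi}{n}\right].
\]
\end{thm}

To compare this with $B_n$, recall from Proposition~7 of Baraud (2026) that
\begin{equation}\label{eq-tail}
\sum_{|k|_\infty>D}K_k\le2w\left(\frac1{\pi D}\right)\quad\text{for every integer }D\ge1.
\end{equation}
By coupling the $\epsilon_k$, the left-hand side bounds the total variation cost of truncating $K$ at frequency $D$. The truncated kernel and the choice $m=n$ give back $B_n$, up to a factor depending on $d$ and $K(0)$. The gain comes from keeping the high frequencies and taking $m$ much smaller than $n$.

\section{Estimating the kernel}\label{sect-kernel}

\subsection{Comparing distributions and kernels}
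Let $Q$ be the distribution on $\X$ with density $q(\gx)=|\gx|!\,2^{-|\gx|-1}$. It consists of a geometric number of independent uniform points. We set
\[
\overline P_K=\frac{P_K+Q}{2}\quad\text{and}\quad\hb(K,L)=h(\overline P_K,\overline P_L)\le h(P_K,P_L).
\]
This weaker distance is the one that matches the $\L_2$-distance between kernels.

\begin{prop}\label{prop-stab}
For every $M\ge1$ there is a constant $c=c(M,d)$ with the following properties. Let $K,L\in\cK$ with $K(0)\le M$, and write $\hb=\hb(K,L)$. Then $\hb\le c\,\Delta(K,L)$, and $\hb^2<1/32$ implies $L(0)\le16M$. Moreover, if $L(0)\le16M$:
\begin{enumerate}
\item[(i)] $|K(0)-L(0)|+\|K^2-L^2\|_2\le c\,\hb$;
\item[(ii)] if $K\ge a$ on $[-r,r]^d$ for some $a,r\in(0,1/2]$, then $\|K-L\|_2\le(ar)^{-c/r}\,\hb$;
\item[(iii)] for every odd integer $j\ge3$ and every $\eta\in(0,1]$,
\[
\|K-L\|_2^2\le\frac{12K(0)L(0)}{j}+4\eta+\left(\frac{j^c}{\eta}\right)^j\hb .
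\]
\end{enumerate}
\end{prop}

Every nonzero kernel meets the condition in (ii) for some $a$ and $r$. The map $K\mapsto P_K$ is therefore one to one on all of $\cK$, whereas Proposition~10 of Baraud (2026) gives this for nonnegative kernels. The example of Section~\ref{sect-log} shows that a factor of the form $r^{-c/r}$ cannot be avoided in (ii).

The key to Proposition~\ref{prop-stab} is the following fact about matrices.

\begin{lem}\label{lem-cycle}
Let $j\ge2$ and let $A,B$ be real positive semi-definite $j\times j$ matrices with diagonal entries at most $1$. If their corresponding principal minors differ by at most $\varepsilon$, then
\[
\left|A_{12}A_{23}\cdots A_{j1}-B_{12}B_{23}\cdots B_{j1}\right|\le(6j^2)^j\varepsilon .
\]
\end{lem}

\subsection{A risk bound}
Independently for each $i$, we keep $X_i$ with probability $1/2$ and otherwise replace it by a draw from $Q$. Let $(\widetilde m,\widetilde K)$ be the $T$-Bayes estimator computed from this new sample, with the prior $\gpi$ and the densities $g_{(m,L)}=(p_L+q)/2$. Its performance is described by
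\[
V_n(K)=\inf_{L\in\cK}\left[\Delta^2(K,L)+\frac{\Phi_{\lceil\sqrt n\rceil}(L)+\log n}{n}\right].
\]

\begin{thm}\label{thm-kernel}
For every $M\ge1$ there is a constant $c=c(M,d)$ with the following property. Let $n\ge2$, let $X_1,\dots,X_n$ be independent with average distribution $P^\star$, and let $K\in\cK$ satisfy $K(0)\le M$. For $\xi>0$, set $\mathcal R=h^2(P^\star,P_K)+V_n(K)+\xi/n$. Then $\hb^2(K,\widetilde K)\le c\mathcal R$ with probability at least $1-2e^{-\xi}$. If $c\mathcal R<1/32$, we have on the same event
\[
\|K^2-\widetilde K^2\|_2^2\le c\,\mathcal R\quad\text{and}\quad\|K-\widetilde K\|_2^2\le(ar)^{-c/r}\,\mathcal R,
\]
for all $a,r\in(0,1/2]$ such that $K\ge a$ on $[-r,r]^d$.
\end{thm}

Taking for $L$ a truncation of $K$ and using \eqref{eq-tail}, we find
\[
V_n(K)\le C(d)\inf_{D\ge1}\left[w^2\left(\frac1{\pi D}\right)+\frac{(1+2D)^d\log n}{n}\right].
\]
Thus, for every kernel, the term $w$ of $B_n$ may already be replaced by its square. On smoothness classes the choice $L=K$ does better still.

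\section{Minimax rates}\label{sect-minimax}

Let $\alpha>0$. We say that $\cC\subset\cK$ {\em has smoothness $\alpha$} if, for some $R,R'>0$,
\begin{equation}\label{eq-class}
\Big\{K\in\cK,\ \sum_k|k|_\infty^\alpha K_k\le R'\Big\}\subset\cC\subset\Big\{K\in\cK,\ \sum_{|k|_\infty\ge D}K_k\le RD^{-\alpha}\ \text{for all }D\ge1\Big\},
\end{equation}
where $D$ ranges over the integers. For $\alpha\le2$, every H\"older class $\{K,\ w(z)\le R_0z^\alpha\text{ for all }z\}$ with $R_0>0$ has smoothness $\alpha$. The first inclusion follows from $1-\cos t\le2|t|^\alpha$. The second follows from \eqref{eq-tail} and $\sum_{k\ne0}K_k=\int(K(0)-K)d\mu\le w(1/2)$.

For $a\in(0,1)$, let $\cC_a=\{K\in\cC,\ K(0)\ge a\}$ and $\cC_a^+=\{K\in\cC,\ \min K\ge a\}$. Minimax risks refer to the expected loss, for an $n$-sample from $P_K$, over all possibly randomised estimators.

\begin{thm}\label{thm-minimax}
Let $d\ge1$, $\alpha>0$, $a\in(0,1)$ and let $\cC$ have smoothness $\alpha$. For $n$ large enough, and up to positive factors that depend only on $(\alpha,R,R',a,d)$, the minimax risk equals
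\begin{enumerate}
\item[(i)] $n^{-(\alpha+d)/(\alpha+2d)}$ for estimating $P_K$ in squared Hellinger distance over $\cC$, $\cC_a$ or $\cC_a^+$;
\item[(ii)] $n^{-(2\alpha+d)/(2\alpha+2d)}$ for estimating $K^2$ in squared $\L_2$-norm over $\cC$, $\cC_a$ or $\cC_a^+$;
\item[(iii)] $n^{-(2\alpha+d)/(2\alpha+2d)}$ for estimating $K$ in squared $\L_2$-norm over $\cC_a$ or $\cC_a^+$;
\item[(iv)] $(\log\log n/\log n)^{2\alpha+1}$ for estimating $K$ in squared $\L_2$-norm over $\cC$.
\end{enumerate}
The first rate is attained by $\widehat K$ and the other three by $\check K=\widetilde K\1_{\widetilde K(0)\le n}$.
\end{thm}

The truncation in $\check K$ only serves to pass from bounds in probability to bounds in expectation. By (iii) and (iv), positivity of the kernel does not change the rate, whereas a polynomial rate cannot hold uniformly over $\cC$.

\section{Proofs}\label{sect-proofs}

We use the standard identity
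\begin{equation}\label{eq-mecke}
\iint F(\gx,\gy)\,d\gmu(\gx)d\gmu(\gy)=\int\sum_{\gx\subset\gz}F(\gx,\gz\setminus\gx)\,d\gmu(\gz)\qquad(F\ge0)
\end{equation}
and the relations between densities and correlation functions (Daley and Vere-Jones, 2003, Section 5.4),
\begin{equation}\label{eq-inv}
\rho_K(\gx)=\int p_K(\gx\cup\gy)\,d\gmu(\gy),\qquad p_K(\gx)=\int(-1)^{|\gy|}\rho_K(\gx\cup\gy)\,d\gmu(\gy).
\end{equation}
With Hadamard's inequality, they give $0\le p_K(\gx)\le\rho_K(\gx)\le K(0)^{|\gx|}$. For a function $F$ on $\X$, we denote by $\|F\|_{(j)}$ the norm of $F(\{x_1,\dots,x_j\})$ in $\L_2(\mu^{\otimes j})$.

\subsection{Proof of Proposition~\ref{prop-lower}}
Write $p=p_K$, $M=K(0)$ and $\varpi_k(\gx)=\P[k\in J\,|\,X=\gx]$. Then $\sum_k\varpi_k(\gx)=|\gx|$ and $\varpi_kp=K_k\E[f_{J\cup\{k\}}]$. If $k\notin J$, we expand the determinant along the row $k$ and apply the Cauchy--Schwarz inequality to get
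\[
f_{J\cup\{k\}}(\gx)\le|\gx|\sum_{x\in\gx}f_J(\gx\setminus\{x\}).
\]
The set $J\cup\{k\}$ is independent of $\epsilon_k$. For $0<K_k\le1/2$, it follows that
\[
\frac{\varpi_k(\gx)p(\gx)}{K_k}=\E\left[f_{J\cup\{k\}}(\gx)\,\middle|\,k\notin J\right]\le2|\gx|\sum_{x\in\gx}p(\gx\setminus\{x\}).
\]
Multiply by $\varpi_k(\gx)$, sum over $k$ and integrate using \eqref{eq-mecke}. This gives
\begin{equation}\label{eq-fisher}
\sum_{k\in\Z^d,\ 0<K_k\le1/2}\frac{\E[\varpi_k^2(X)]}{K_k}\le2\,\E\left[(|X|+1)^2\right]\le3(1+M)^2 .
\end{equation}

Let $k\in\F\setminus\{0\}$ with $\tau\le K_k\le1/2$, and set $\zeta_{\pm k}=(\epsilon_{\pm k}-K_k)/[K_k(1-K_k)]$. Passing from $K$ to $K^{(k)}$ multiplies the law of the Bernoulli variables by $(1-\tau\zeta_k)(1-\tau\zeta_{-k})$. Hence
\[
\frac{p_{K^{(k)}}}{p}(X)-1=-\tau\E[\zeta_k|X]-\tau\E[\zeta_{-k}|X]+\tau^2\E[\zeta_k\zeta_{-k}|X].
\]
The first two terms have second moments at most $4\tau^2\E[\varpi_{\pm k}^2(X)]/K_k^2$. That of the third is at most $4\tau^4/K_k^2$. Since $2h^2$ is bounded by the $\chi^2$-divergence and $\tau\le K_k$,
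\[
h^2(P_K,P_{K^{(k)}})\le6\tau\left[\frac{\E[\varpi_k^2(X)]+\E[\varpi_{-k}^2(X)]}{K_k}+K_k\right].
\]
By \eqref{eq-fisher}, these indices contribute at most $18\tau(1+M)^2+3\tau M$. The remaining ones are $k=0$ and those with $K_k>1/2$. There are at most $1+M$ of them in $\F$, and each contributes at most $2\tau$ by coupling the Bernoulli variables. The result follows.

\subsection{Proof of Proposition~\ref{prop-round}}
The bound on $\E[\Phi_m(K^\circ)]$ is Jensen's inequality. The variances $v_k=\Var K_k^\circ$ satisfy $v_k\le(K_k/m)\wedge m^{-2}$. By \eqref{eq-H},
\[
\E[\Delta^2(K,K^\circ)]\le6\sum_{k\in\F}v_k\le\frac6{m^2}\sum_{j\ge0}(mA_j(K))\wedge N_j\le\frac{6\,\Phi_m(K)}{m^2}.
\]

Let $P^\circ$ be the mixture with density $\E[p_{K^\circ}]$. It is generated in the same way as $P_K$, except that for $k\in\F\setminus\{0\}$ the pair $(\epsilon_k,\epsilon_{-k})$ has covariance $v_k$ instead of $0$. The marginals are unchanged and different pairs are still independent. The law of each pair moves by $2v_k$ in total variation, so that $h^2(P_K,P^\circ)\le2K(0)/m$.

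Fix $\gx$ and set $Z=\sqrt{p_{K^\circ}(\gx)}$. Since $\sqrt{\E[Z^2]}\ge\E[Z]$,
\[
\E\left[\left(Z-\sqrt{\E[Z^2]}\right)^2\right]\le2\Var Z\le2\sum_{k\in\F}\E\left[(Z-Z_k)^2\right],
\]
where $Z_k$ is the value of $Z$ when the $k$-th coefficient is rounded down. The last step is the Efron--Stein inequality (Boucheron {\em et al.}, 2013, Theorem 3.1), which extends to countably many variables by martingale convergence. We have $Z=Z_k$ unless this coefficient was rounded up. Integrating in $\gx$ and applying Proposition~\ref{prop-lower} to $K^\circ$ with $\tau=1/m$, we obtain
\[
\E\left[h^2(P_{K^\circ},P^\circ)\right]\le\frac{46}m\,\E\left[(1+K^\circ(0))^2\right]\le\frac{92}{m}(1+K(0))^2,
\]
because $\Var K^\circ(0)\le4K(0)$. The triangle inequality concludes the proof.

\subsection{Proof of Lemma~\ref{lem-cycle}}
A {\em cycle} is either an undirected cycle of length at least $3$ in the complete graph on $\{1,\dots,j\}$, or a doubled edge, which has length $2$. For a path or a cycle $\gamma$, let $A(\gamma)$ be the product of the entries of $A$ along its edges, and set $\delta(\gamma)=|A(\gamma)-B(\gamma)|$. All entries lie in $[-1,1]$ and all principal minors in $[0,1]$.

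\smallskip\noindent{\em Step 1: sums of cycles.}
For a set $S$ of $\ell$ indices, let $\kappa_S(A)$ be the sum of $\prod_{i\in S}A_{i\sigma(i)}$ over the cyclic permutations $\sigma$ of $S$. We expand determinants in cycles and apply M\"obius inversion on the partitions $\mathcal P$ of $S$:
\[
\kappa_S(A)=\sum_{\mathcal P}(-1)^{\ell-|\mathcal P|}(|\mathcal P|-1)!\prod_{S'\in\mathcal P}\det A_{S'} .
\]
Therefore $|\kappa_S(A)-\kappa_S(B)|\le\varepsilon\sum_{\mathcal P}|\mathcal P|!\le\ell^\ell\varepsilon$. For $\ell=2$, $\kappa_S(A)$ is the product along the doubled edge. For $\ell\ge3$, it is $2\sum_\gamma A(\gamma)$, where $\gamma$ runs over the cycles with vertex set $S$.

\smallskip\noindent{\em Step 2: all these cycles but one reduce to shorter ones.}
A chord $f$ of a cycle $\gamma$ splits it into two paths $\Pi_1,\Pi_2$ with at least two edges each. Let $\gamma_1,\gamma_2$ be the cycles obtained by adding $f$ to these paths, and $\gamma_0$ the doubled edge $f$. We call $\gamma$ {\em reducible} if, for some chord,
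\begin{equation}\label{eq-red}
\delta(\gamma)\le\delta(\gamma_0)+\delta(\gamma_1)+\delta(\gamma_2).
\end{equation}
We claim that among two distinct cycles $\gamma,\gamma'$ with the same vertex set, one at least is reducible.

Choose $f$ that maximises $|A_f|\vee|B_f|$ over the edges belonging to exactly one of them. By symmetry, assume that $f\in\gamma'\setminus\gamma$ and $|A_f|\ge|B_f|$. Then $f$ is a chord of $\gamma$. Each $\Pi_i$ has an edge outside $\gamma'$, since otherwise $\gamma'$ would contain the shorter cycle $\gamma_i$. Hence $|A(\Pi_i)|\vee|B(\Pi_i)|\le|A_f|$.

If $A_f=0$, then $\delta(\gamma)=0$. Otherwise, we use the identity
\[
A_f^2\,[A(\gamma)-B(\gamma)]=A(\gamma_1)A(\gamma_2)-B(\gamma_1)B(\gamma_2)-B(\gamma)\,[A_f^2-B_f^2].
\]
As $|A(\gamma_i)|$, $|B(\gamma_i)|$ and $|B(\gamma)|$ are at most $A_f^2$, it implies \eqref{eq-red}. This proves the claim.

\smallskip\noindent{\em Step 3: a recursion.}
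Let $\Sigma_\ell$ be the sum of $\delta(\gamma)$ over all cycles of length $\ell$. On each vertex set, at most one cycle is not reducible, and Step 1 bounds its $\delta$ by $\ell^\ell\varepsilon$ plus the sum of the others. So $\Sigma_\ell$ is at most $j^{2\ell}\varepsilon$ plus twice the sum over the reducible cycles.

Fix a chord satisfying \eqref{eq-red} in each reducible cycle of length $\ell$. A given cycle of length $\ell-i\ge3$ then occurs as $\gamma_1$ or $\gamma_2$ at most $j^{i+1}$ times, since $\gamma$ is recovered by choosing one of its edges and inserting $i$ vertices. A given doubled edge occurs as $\gamma_0$ at most $j^{\ell-1}$ times, which is the same bound with $i=\ell-2$. Thus
\[
\Sigma_\ell\le j^{2\ell}\varepsilon+2\sum_{i=1}^{\ell-2}j^{2i}\,\Sigma_{\ell-i}\qquad(2\le\ell\le j).
\]
Since $6^{-2}+2\sum_{i\ge1}6^{-i}<1$, induction gives $\Sigma_\ell\le(6j^2)^\ell\varepsilon$. The case $\ell=j$ proves the lemma.

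\subsection{Proof of Proposition~\ref{prop-stab}}
Let $M'=16M$. Constants depend only on $M$ and $d$.

Suppose first that $L(0)>M'$. Then $\Delta(K,L)\ge1\ge\hb$. By the Markov and Chebyshev inequalities, the event $\{|X|\ge4M\}$ has probability at most $1/4$ under $P_K$ and at least $3/4$ under $P_L$. The total variation distance between $\overline P_K$ and $\overline P_L$ is thus at least $1/4$, and $\hb^2\ge1/32$. From now on, $L(0)\le M'$.

\smallskip\noindent{\em Comparison with correlation functions.}
We have $p_K\vee p_L\le2e^{2M'}q$. Hence $\hb^2$ is equivalent, up to constants, to
\[
\chi^2=\int\frac{(p_K-p_L)^2}{q}\,d\gmu=\sum_{j\ge0}\frac{2^{j+1}}{(j!)^2}\,\|p_K-p_L\|_{(j)}^2 .
\]
The cofactors of a positive semi-definite $j\times j$ matrix with diagonal at most $M'$ are bounded by $(M')^{j-1}$. Differentiating the determinant along the segment from $K$ to $L$ therefore gives
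\[
\|\rho_K-\rho_L\|_{(j)}\le j^2(M')^{j-1}\Delta(K,L)\le(4M')^j\Delta(K,L).
\]
By \eqref{eq-inv} and Minkowski's inequality, $\|p_K-p_L\|_{(j)}\le e^{4M'}(4M')^j\Delta(K,L)$. This proves that $\hb\le c\,\Delta(K,L)$.

In the other direction, $\|p_K-p_L\|_{(\ell)}\le\ell!\,2^{-\ell/2}\chi$, and \eqref{eq-inv} yields
\begin{equation}\label{eq-rho}
\|\rho_K-\rho_L\|_{(j)}\le\chi\sum_{i\ge0}\frac{(i+j)!}{i!}\,2^{-(i+j)/2}\le4^{j+1}j!\,\chi .
\end{equation}
For $j\ge2$, let $\Gamma_j^K(u_1,\dots,u_{j-1})=K(u_1)\cdots K(u_{j-1})K(u_1+\dots+u_{j-1})$. Apply Lemma~\ref{lem-cycle} to the matrices $(K(x_s-x_t)/M')_{s,t\le j}$ and $(L(x_s-x_t)/M')_{s,t\le j}$, with $\varepsilon$ the sum of $|\rho_K-\rho_L|$ over the subsets of $\{x_1,\dots,x_j\}$. Taking norms in $\L_2(\mu^{\otimes j})$ and using \eqref{eq-rho}, we find a constant $c_1$ such that
\begin{equation}\label{eq-Gamma}
\|\Gamma_j^K-\Gamma_j^L\|_2\le j^{c_1j}\,\hb\quad\text{for all }j\ge2 .
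\end{equation}
Assertion (i) follows from \eqref{eq-rho} with $j=1$ and \eqref{eq-Gamma} with $j=2$.

\smallskip\noindent{\em Proof of (ii).}
Let $U=[-r,r]^d$ and $E=\{x\in U,\ L(x)\le0\}$. Since $L$ is even,
\[
\Gamma_3^L(u,v)\,\Gamma_3^L(u,-v)\,\Gamma_3^L(u+v,u-v)=L(2u)\,[L(u)L(v)L(u+v)L(u-v)]^2 .
\]
Let $u,v\in[-r/2,r/2]^d$ with $2u\in E$. One of the three factors on the left is then nonpositive, while the three corresponding factors for $K$ are at least $a^3$. These pairs $(u,v)$ have measure $(r/2)^d\mu(E)$, and the maps $(u,v)\mapsto(u,-v)$ and $(u,v)\mapsto(u+v,u-v)$ preserve $\mu^{\otimes2}$. Hence
\[
a^6(r/2)^d\mu(E)\le3\,\|\Gamma_3^K-\Gamma_3^L\|_2^2 .
\]
We have $|K-L|\le2M'$ on $E$ and $|K-L|\le|K^2-L^2|/a$ on $U\setminus E$. So, for some constant $c_2$,
\begin{equation}\label{eq-local}
\|(K-L)\1_U\|_2\le(ar)^{-c_2}\,\hb .
\end{equation}

Now let $\ell=\lceil1/r\rceil$. For $u\in U^\ell$ and $x=u_1+\dots+u_\ell$,
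\begin{equation}\label{eq-chain}
a^\ell|K(x)-L(x)|\le|\Gamma^K_{\ell+1}(u)-\Gamma^L_{\ell+1}(u)|+(M')^\ell\sum_{i=1}^\ell|K(u_i)-L(u_i)| .
\end{equation}
The convolution power $\1_U^{*\ell}$ is everywhere at least $(r/\ell)^{d\ell}$. Indeed, if $x\in[-1/2,1/2]^d$ and $|u_i-x/\ell|_\infty\le r/(2\ell)$ for $i<\ell$, then these $u_i$ and $x-\sum_{i<\ell}u_i$ all lie in $U$. Taking norms in $\L_2(U^\ell)$ in \eqref{eq-chain}, and using \eqref{eq-Gamma} and \eqref{eq-local}, we get
\[
a^\ell(r/\ell)^{d\ell/2}\|K-L\|_2\le\left[(\ell+1)^{c_1(\ell+1)}+\ell(M')^\ell(ar)^{-c_2}\right]\hb .
\]
As $\ell+1\le2/r$ and $ar\le1/4$, this is (ii).

\smallskip\noindent{\em Proof of (iii).}
Write $j=2i+1$, $B=\{KL\le-\eta\}$ and $\beta=\mu(B)$. The identity $(K-L)^2=(|K|-|L|)^2+4(-KL)_+$ implies
\[
\|K-L\|_2^2\le\|K^2-L^2\|_2+4\eta+4K(0)L(0)\beta .
\]
If $\beta\le1/i$, then $\beta\le3/j$ and (iii) follows from (i).

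Assume that $\beta>1/i$. We use the following quantitative form of Kneser's inequality (Tao, 2018, Corollary 1.2). For measurable $E,B\subset\T^d$ and $0<\theta<(\mu(E)\wedge\mu(B))^2$,
\[
\mu(\{\1_E*\1_B\ge\theta\})\ge\big[(\mu(E)+\mu(B))\wedge1\big]-2\sqrt\theta .
\]
Take $\theta=\beta^2/64\ge(4j)^{-2}$, $E_1=B$ and $E_{l+1}=\{\1_{E_l}*\1_B\ge\theta\}$. By induction, $\mu(E_l)\ge\frac34(l\beta\wedge1)$ and $\1_B^{*l}\ge\theta^{l-1}\1_{E_l}$. Therefore
\[
\1_B^{*j}(0)\ge\theta^{j-2}\mu\big(E_i\cap(-E_{i+1})\big)\ge\theta^{j-2}/2\ge(4j)^{-2j}.
\]
Since $B=-B$, the left-hand side is the measure of the set where $u_1,\dots,u_{j-1}$ and their sum all lie in $B$. On this set $\Gamma_j^K\Gamma_j^L\le-\eta^j$, because $j$ is odd, and so $(\Gamma_j^K-\Gamma_j^L)^2\ge4\eta^j$. By \eqref{eq-Gamma},
\[
4\eta^j(4j)^{-2j}\le j^{2c_1j}\,\hb^2\le j^{2c_1j}\,\hb .
\]
For $c$ large enough, the last term of (iii) thus exceeds $4(M')^2\ge\|K-L\|_2^2$. This completes the proof.

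\subsection{Proof of Theorem~\ref{thm-kernel}}
The modified observations are independent with average distribution $\overline P^\star=(P^\star+Q)/2$, and $h(\overline P^\star,\overline P_K)\le h(P^\star,P_K)$. Let $L\in\cK$ and let $L^\circ$ be its random rounding at level $m=\lceil\sqrt n\rceil$. By Propositions~\ref{prop-stab} and~\ref{prop-round},
\[
\E\left[\hb^2(K,L^\circ)\right]\le C\,\E\left[\Delta^2(K,L^\circ)\right]\le C\left[\Delta^2(K,L)+\frac{\Phi_m(L)}{n}\right],
\]
with $C=C(M,d)$. We bound the infimum in Theorem~\ref{thm-TB} by the expectation at $(m,L^\circ)$, use \eqref{eq-prior}, and optimise over $L$. This gives $h^2(\overline P^\star,\overline P_{\widetilde K})\le C\mathcal R$ with probability at least $1-2e^{-\xi}$, and hence $\hb^2(K,\widetilde K)\le C\mathcal R$. The other bounds follow from Proposition~\ref{prop-stab} after enlarging $c$.

\subsection{Proof of Theorem~\ref{thm-minimax}: upper bounds}
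In the rest of the paper, constants may depend on $(\alpha,R,R',a,d)$ and $n$ is large. Let $K\in\cC$. Then $K(0)\le M=1+R$ and $A_j(K)\le R2^{-(j-1)\alpha}$ for $j\ge1$. Define the real number $j^\star$ by $2^{j^\star(\alpha+d)}=m$. By \eqref{eq-H} and the monotonicity and homogeneity of $H$,
\[
H(mA_j(K),N_j)\le C\,H(m2^{-j\alpha},2^{jd})\le C\,m^{d/(\alpha+d)}\,2^{-(\alpha\wedge d)|j-j^\star|}\,(1+|j-j^\star|).
\]
Summing over $j\ge0$, we obtain
\begin{equation}\label{eq-Phi}
\Phi_m(K)\le C\,m^{d/(\alpha+d)} .
\end{equation}
Theorem~\ref{thm-dist} with $m=\lceil n^{(\alpha+d)/(\alpha+2d)}\rceil$, integrated in $\xi$, proves the upper bound in (i).

By \eqref{eq-Phi} again, $V_n(K)\le Cn^{-(2\alpha+d)/(2\alpha+2d)}$. Write $\hb=\hb(K,\widetilde K)$. Theorem~\ref{thm-kernel} shows that
\[
\E\big[\hb^2\big]\le Cn^{-(2\alpha+d)/(2\alpha+2d)}\le Cn^{-1/2}
\]
and that $\Omega=\{\hb^2<1/32\}$ has probability at least $1-2e^{-n/C}$. The losses of $\check K$ never exceed $Cn^4$, so the complement of $\Omega$ contributes a negligible amount. On $\Omega$, we have $\check K=\widetilde K$ and all of Proposition~\ref{prop-stab} applies. Its assertion (i) proves the upper bound in (ii).

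Suppose that $K(0)\ge b$ for some $b\in(0,1)$, and let $D=\lceil(4R/b)^{1/\alpha}\rceil$. The frequencies $|k|_\infty\ge D$ have total mass at most $b/4$. For the others, $\cos(2\pi\langle k,x\rangle)\ge1/2$ when $|x|_\infty\le1/(6dD)$. Thus
\begin{equation}\label{eq-pos}
K\ge b/8\quad\text{on }[-r,r]^d\text{ with }r=1/(6dD).
\end{equation}
With $b=a$, Proposition~\ref{prop-stab}(ii) proves the upper bound in (iii).

For (iv), let $j\ge3$ be odd. If $K(0)\ge j^{-\alpha}$, then \eqref{eq-pos} holds with $b=j^{-\alpha}$ and $1/r\le Cj$, and we apply Proposition~\ref{prop-stab}(ii). Otherwise $K(0)\widetilde K(0)\le j^{-2\alpha}+c\hb$ on $\Omega$, and we apply Proposition~\ref{prop-stab}(iii) with $\eta=j^{-2\alpha-1}$. In both cases, for some constant $C_0$,
\[
\|K-\widetilde K\|_2^2\le16j^{-2\alpha-1}+j^{C_0j}\,\hb\quad\text{on }\Omega .
\]
Recall that $\E[\hb]\le Cn^{-1/4}$. The largest odd $j$ with $j^{C_0j}\le n^{1/8}$ is of order $\log n/\log\log n$, and this choice gives the result.

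\subsection{Proof of Theorem~\ref{thm-minimax}: lower bound in (i)}
We use Assouad's lemma in the following form. Let $(K^\omega)$ be indexed by $\omega\in\{0,1\}^N$, and suppose that the loss is the square of a pseudo-distance. Assume that:
\begin{itemize}
\item the loss between $K^\omega$ and $K^{\omega'}$ is at least $\kappa|\omega-\omega'|_1$;
\item the average of $h^2(P_{K^\omega},P_{K^{\omega'}})$ over the edges of the cube is at most $1/(8n)$.
\end{itemize}
Then the minimax risk is at least $\kappa N/16$. Indeed, the average total variation distance along the edges between the laws of the samples is at most $1/2$. Any estimator of $\omega$ thus makes at least $N/4$ errors on average, and projecting an estimator on the family multiplies its loss by at most $4$.

Set $\lambda=(1+a)/2$ and $D=\lfloor(bn)^{1/(\alpha+2d)}\rfloor$ for a small constant $b>0$. Let $I=\{k\in\F,\ 1\le|k|_\infty\le D\}$, $N=|I|$, $\tau=N/(1472n)$ and
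\[
K^\omega=\lambda+\tau\sum_{k\in I}\omega_k(e_k+e_{-k}),\qquad\omega\in\{0,1\}^I .
\]
The number $N$ is of order $D^d$. For $b$ small enough, $\delta=2N\tau$ is at most $R'D^{-\alpha}$. For large $n$ we then have $a\le K^\omega\le1$, and $K^\omega\in\cC_a^+$ by \eqref{eq-class}. Applying Proposition~\ref{prop-lower} at each vertex shows that the average of $h^2$ over the edges is at most $184\tau/N=1/(8n)$.

Let $K=K^\omega$, $L=K^{\omega'}$, $F=K-L$ and $T(X)=\sum_{x\ne y\in X}F(x-y)$. Since $\int Fd\mu=0$, we have $\E_K[T]=-\int FK^2d\mu$, so that
\[
\big|\E_K[T]-\E_L[T]\big|=\int F^2(K+L)\,d\mu\ge2a\|F\|_2^2 .
\]
Besides, $\rho_K(\{x,y\})=K^2(0)-K^2(x-y)\le4\delta$. By Fischer's inequality, $\rho_K(\gx)\le4\delta$ whenever $|\gx|\ge2$. We expand $T^2$ according to whether it involves two, three or four distinct points, and get
\[
\E_K[T^2]\le(2+4+1)\,4\delta\,\|F\|_2^2 .
\]
The same holds for $L$. By the Cauchy--Schwarz inequality, as in Lemma~2 of Baraud (2026),
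\[
h^2(P_K,P_L)\ge\frac{(\E_K[T]-\E_L[T])^2}{4\E_K[T^2]+4\E_L[T^2]}\ge\frac{a^2\|F\|_2^2}{56\,\delta}=\frac{a^2\tau}{56N}\,|\omega-\omega'|_1 .
\]
The minimax risk is therefore at least $a^2\tau/896$, which is of order $n^{-(\alpha+d)/(\alpha+2d)}$.

\subsection{Proof of Theorem~\ref{thm-minimax}: lower bounds in (ii) and (iii)}
Here we need perturbations that are hard to detect even on configurations where the density almost vanishes. We take a slowly varying spectrum and perturbations that vanish at the origin.

Let $\lambda=(1+a)/2$, $s=\alpha+d+1$, $D=\lfloor n^{1/(2\alpha+2d)}\rfloor$ and $\iota=(1,0,\dots,0)$. For small constants $b,b'>0$, set $\eta=b'n^{-1/2}$ and
\[
g_k=\frac{\lambda}{1-\lambda}\1_{k=0}+b\,(1+|k|_\infty)^{-s}+bD^{-\alpha-d}\,(1+|k|_\infty/D)^{-s}.
\]
Let $I$ be the set of $l\in\Z^d$ with $|l|_\infty<D$ whose first coordinate is positive and odd. Its cardinality $N$ is of order $D^d$. The functions $\sigma_l=e_l+e_{-l}-e_{l+\iota}-e_{-l-\iota}$, $l\in I$, have disjoint spectra. For $\omega\in[0,1]^I$, define
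\[
G=G^\omega=\sum_kg_ke_k+\eta\sum_{l\in I}\omega_l\sigma_l\quad\text{and}\quad K_k^\omega=\frac{G_k}{1+G_k}.
\]
If $b'\le2^{-s-1}b$, then $|G_k-g_k|\le g_k/2$ for all $k$. We have $K_0^\omega\ge\lambda$ and $\sum_k|k|_\infty^\alpha g_k\le Cb$. We may therefore fix $b$ so that $K^\omega\in\cC_a^+$ for all $\omega$. Moreover, $G(0)\le C$ and $G_k\le\Lambda G_{k+\iota}$ for all $k$, with constants $C$ and $\Lambda\ge1$ that do not depend on $n$, $b'$ or $\omega$.

The matrix $G_\gx=(G(x-y))_{x,y\in\gx}$ is positive definite, since all the $G_k$ are positive. By the Cauchy--Binet formula,
\begin{equation}\label{eq-Lens}
p_{K^\omega}(\gx)=\det G_\gx\Big/\prod_k(1+G_k).
\end{equation}
The reproducing kernel Hilbert space of $G$ has squared norm $\|f\|_G^2=\sum_k|f_k|^2/G_k$. For $x\notin\gy$, the usual formula for the distance to a subspace reads
\[
v(x|\gy):=\frac{\det G_{\gy\cup\{x\}}}{\det G_\gy}=\max\left\{|f(x)|^2,\ \|f\|_G\le1,\ f=0\text{ on }\gy\right\}.
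\]
If $f$ vanishes on $\gy$, then $(e_\iota-e_\iota(x'))f$ vanishes on $\gy\cup\{x'\}$ and has norm at most $2\sqrt\Lambda\,\|f\|_G$. Since $|\sigma_l(x-x')|\le2|e_\iota(x)-e_\iota(x')|$, we deduce that
\begin{equation}\label{eq-screen}
\sigma_l^2(x-x')\,v(x|\gy)\le16\Lambda\,v(x|\gy\cup\{x'\}).
\end{equation}

Let $x\ne x'$ be points of $\gx$, $\gy=\gx\setminus\{x,x'\}$ and $W=G_\gx^{-1}$. Let $S$ be the $2\times2$ Schur complement of $G_\gy$ in $G_\gx$. Then
\[
W_{xx'}^2\det G_\gx=\frac{S_{12}^2}{\det S}\det G_\gy\le\frac{S_{11}S_{22}}{\det S}\det G_\gy=\frac{v(x|\gy)}{v(x|\gy\cup\{x'\})}\det G_\gy .
\]
Using \eqref{eq-screen}, Hadamard's inequality and $\sigma_l(0)=0$, we obtain for $|\gx|\ge2$
\[
\left(\frac{\partial\sqrt{\det G_\gx}}{\partial\omega_l}\right)^2=\frac{\eta^2}4\det G_\gx\Big(\sum_{x\ne x'}W_{xx'}\sigma_l(x-x')\Big)^2\le4\Lambda\eta^2|\gx|^4G(0)^{|\gx|-2}.
\]
The derivative is zero for $|\gx|\le1$. Its squared norm in $\L_2(\gmu)$ is thus at most $C\eta^2$.

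The normalising constant in \eqref{eq-Lens} is at least $1$. For adjacent vertices $\omega,\omega'$ of $\{0,1\}^I$, it follows that
\[
h^2(P_{K^\omega},P_{K^{\omega'}})\le2\int\left(\sqrt{\det G^\omega_\gx}-\sqrt{\det G^{\omega'}_\gx}\right)^2d\gmu(\gx)\le C\eta^2\le\frac1{8n},
\]
provided that $b'$ is small enough. On the other hand, for all vertices,
\[
\|K^\omega-K^{\omega'}\|_2^2\ge\frac{\eta^2|\omega-\omega'|_1}{C}\quad\text{and}\quad\big|(K^\omega)^2-(K^{\omega'})^2\big|\ge2a\,|K^\omega-K^{\omega'}|.
\]
For both losses, Assouad's lemma gives a lower bound of order $N\eta^2$, that is, $n^{-(2\alpha+d)/(2\alpha+2d)}$.

\subsection{Proof of Theorem~\ref{thm-minimax}: lower bound in (iv)}\label{sect-log}
Let $g$ be a nonzero, even, real $C^\infty$ function on $\mathbb R$, supported in $[-1,1]$, with Fourier transform $\widehat g\ge0$. The convolution square of a smooth even bump is an example. Let $j$ be the least integer such that $j!\ge2n$, and $r=1/(2j)$. Let $\phi$ be the $1$-periodic function equal to $br^\alpha g(t/r)$ on $[-1/2,1/2]$. With $x_1$ the first coordinate of $x$, set
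\[
K^\pm(x)=\phi(x_1)\pm\phi(x_1-1/2).
\]
For $j\ge3$, the two terms have disjoint supports. The Fourier coefficient of $K^\pm$ at $(k,0,\dots,0)$ is $br^{\alpha+1}\widehat g(rk)(1\pm(-1)^k)\ge0$, and the others vanish. As $\widehat g$ decays rapidly, a small constant $b>0$ ensures that $K^\pm\in\cC$ and $K^\pm(0)\le1/2$.

Consider a cycle through $\ell<j$ points along which the product of the values of $K^+$ is nonzero. The first coordinate of each step is within $r$ of $0$ or of $1/2$. The steps add up to $0$ and $\ell r<1/2$, so the number of steps of the second kind is even. The product is therefore the same for $K^-$. Since $|K^+|=|K^-|$, the two kernels agree on all such cycles, and $\rho_{K^+}(\gx)=\rho_{K^-}(\gx)$ whenever $|\gx|<j$. By \eqref{eq-inv} and \eqref{eq-mecke},
\[
\int|p_{K^+}-p_{K^-}|\,d\gmu\le\int2^{|\gz|}\,|\rho_{K^+}-\rho_{K^-}|(\gz)\,d\gmu(\gz)\le\sum_{\ell\ge j}\frac1{\ell!}\le\frac2{j!}.
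\]
The laws of the two $n$-samples are thus within $1/2$ in total variation. By Le Cam's two-point bound, the minimax risk is at least
\[
\frac{\|K^+-K^-\|_2^2}{16}=\frac{b^2r^{2\alpha+1}}4\int_{\mathbb R}g^2 .
\]
Since $j\sim\log n/\log\log n$, the proof is complete.

\section*{References}
{\small\parindent=0pt\parskip=3pt
Baraud, Y. (2013). Estimation of the density of a determinantal process. {\em Confluentes Math.} 5. arXiv:1201.6551.

Baraud, Y. (2024). From robust tests to Bayes-like posterior distributions. {\em Probab. Theory Related Fields} 188. arXiv:2107.12011.

Baraud, Y. (2026). Robust Bayes-like estimation of the distribution of a determinantal process. arXiv:2611.09426.

Baraud, Y. and Romon, G. (2026). Statistical inference via T-posterior randomised estimators. arXiv:2605.03674.

Barron, A. R. (1993). Universal approximation bounds for superpositions of a sigmoidal function. {\em IEEE Trans. Inform. Theory} 39.

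Birg\'e, L. (2014). Model selection for density estimation with $\L_2$-loss. {\em Probab. Theory Related Fields} 158.

Birg\'e, L. and Massart, P. (2000). An adaptive compression algorithm in Besov spaces. {\em Constr. Approx.} 16.

Biscio, C. A. N. and Lavancier, F. (2017). Contrast estimation for parametric stationary determinantal point processes. {\em Scand. J. Stat.} 44.

Blum, M., Luby, M. and Rubinfeld, R. (1993). Self-testing/correcting with applications to numerical problems. {\em J. Comput. System Sci.} 47.

Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em Concentration Inequalities}. Oxford University Press.

Brunel, V.-E. and Urschel, J. (2024). Recovering a magnitude-symmetric matrix from its principal minors. arXiv:2404.06302.

Daley, D. J. and Vere-Jones, D. (2003). {\em An Introduction to the Theory of Point Processes}, Vol. I, 2nd ed. Springer.

Donoho, D. L. and Johnstone, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. {\em Probab. Theory Related Fields} 99.

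Fanuel, M. and Bardenet, R. (2021). Nonparametric estimation of continuous DPPs with kernel methods. arXiv:2106.14210.

Hough, J. B., Krishnapur, M., Peres, Y. and Vir\'ag, B. (2006). Determinantal processes and independence. {\em Probab. Surv.} 3.

Mastrilli, G. (2025). Minimax estimation of the structure factor of spatial point processes. arXiv:2511.14551.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. {\em S\'eminaire d'analyse fonctionnelle 1980--1981}, \'Ecole Polytechnique.

Rising, J., Kulesza, A. and Taskar, B. (2015). An efficient algorithm for the symmetric principal minor assignment problem. {\em Linear Algebra Appl.} 473.

Stevens, M. (2021). Equivalent symmetric kernels of determinantal point processes. {\em Random Matrices Theory Appl.} 10. arXiv:1905.08162.

Tao, T. (2018). An inverse theorem for an inequality of Kneser. {\em Proc. Steklov Inst. Math.} 303. arXiv:1711.04337.

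Urschel, J., Brunel, V.-E., Moitra, A. and Rigollet, P. (2017). Learning determinantal point processes with moments and cycles. {\em Proc. 34th International Conference on Machine Learning}.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. {\em Ann. Statist.} 27.
\par}

\end{document}
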